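\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}

\begin{document}

\begin{center}
{\Large\bf Marginal operators to all loop orders\\[1ex]
in a warped extra dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The tree-level classification of relevant, marginal and irrelevant operators in the Randall-Sundrum spacetime is tested against loop corrections. For a bulk scalar with a positive local quadratic action, we prove that it holds to all orders if and only if the quartic interaction has lower order in extra-dimensional derivatives than the kinetic term. The minimal $\phi^4$ action fails at one loop. Two more local terms give a model that passes, with no ghost, exact four-dimensional Poincar\'e invariance and an infinite Kaluza-Klein tower. Its cutoff is removed order by order with relevant and marginal counterterms alone. These counterterms are necessarily nonlocal in the extra coordinate, but they decay exponentially, with bounds independent of the size of the extra dimension. The all-order bounds extend to bulk Yukawa couplings, whereas gauge invariance forbids the mechanism for charged fields.
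\end{abstract}

\section{Introduction}

Models with extra dimensions are usually regarded as effective theories with a narrow range of validity. Their bulk couplings have negative mass dimension, and the Kaluza-Klein (KK) modes make them run with a power of the energy~\cite{DDG}. Four-dimensional theories behave better because the division of operators into relevant, marginal and irrelevant ones survives loop corrections. Polchinski turned this fact into a proof of renormalizability~\cite{Polchinski,KKS,Muller}.

Uekusa~\cite{Uekusa} found a rescaling of the Randall-Sundrum spacetime~\cite{RS} under which the quartic, gauge and Yukawa interactions are marginal. He proposed that models be built from the relevant and marginal operators. That analysis is at tree level. It also leaves open how to treat operators with many derivatives along the extra dimension, since the rescaling does not limit their number.

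Other work has addressed the ultraviolet problem in several ways. In warped space, suitably defined gauge couplings run logarithmically at one loop~\cite{Pomarol,GR}, and a Wilsonian flow in the radius is available~\cite{Lewandowski}. Both concern effective theories. Flat five-dimensional gauge-Yukawa theories have recently been renormalized at one loop, with the higher orders left open~\cite{CIPP}. Renormalizable models are known if one accepts higher time derivatives~\cite{ISZ} or gives up four-dimensional Lorentz invariance~\cite{IS}. The closest work that does neither is by He, Law and Volkas~\cite{HLV}. They add $(\partial_y^n\phi)^2$ to the action and find that $\phi^4$ theory improves with $n$ but is non-renormalizable for every finite $n$. Can a local action with a bulk quartic interaction, no ghost and four-dimensional Lorentz invariance obey the tree-level classification to all orders?

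In this Letter we show that it can, and we determine exactly when. Let $s$ be the largest number of extra-dimensional derivatives on one field in the kinetic term, and let $h$ be the same number for the quartic interaction. Under the positivity assumptions of Section~\ref{sec:scale}, the classification holds to all orders if and only if $h<s$. We also bound the coefficients of the operators with arbitrarily many such derivatives, and we examine gauge fields and fermions. To our knowledge these results are new. They use three known ideas. Mixed-derivative kinetic terms have been studied by power counting in Lifshitz theories~\cite{CGS}. Krasnikov noted that a mass spectrum of finite total weight gives four-dimensional ultraviolet behavior~\cite{Krasnikov}. The induction on flow equations is that of Refs.~\cite{KKS,Muller}, which we carry out in a norm adapted to the extra dimension.

\section{Scaling of general operators in warped space}
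\label{sec:scale}

We use the Euclidean metric
\begin{equation}
ds^2=z^{-2}dx_\mu dx_\mu+dy^2,\qquad z=e^{ky},\qquad 0\le y\le L ,
\end{equation}
so that $\partial_y=kz\partial_z$. The rescaling of Ref.~\cite{Uekusa} is
\begin{equation}
x'=bx,\quad z'=z/b,\quad \phi'=b^{-2}\phi,\quad \Psi'=b^{-3}\Psi,\quad A'_M=b^{-1}A_M .
\end{equation}
It shifts $y$ by a constant and leaves $\partial_y$ unchanged. The fields $\chi=\phi/z$ and $\psi=\Psi/z^{3/2}$ transform as $\chi'=b^{-1}\chi$ and $\psi'=b^{-3/2}\psi$.

Let $\cal O$ be a monomial in $n_B$ bosons and $n_F$ fermions, with $|w|$ derivatives $\partial_\mu$ and any number of $\partial_y$. With its metric factors it enters the action as
\begin{equation}
\int d^4x\,dy\,z^{\Delta-4}{\cal O},\qquad \Delta=n_B+\tfrac32 n_F+|w| .
\label{Delta}
\end{equation}
Its coefficient is multiplied by $b^{2(\Delta-4)}$, which reproduces the cases listed in Ref.~\cite{Uekusa}. One factor $b^{\Delta-4}$ comes from the shift of $y$, a relabeling that also moves the branes. The other comes from the dilatation of $x$ and is present for $k=0$ as well. The classification is therefore four-dimensional power counting at fixed $y$.

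We call the classification \emph{stable} if counterterms with $\Delta\le4$ can be chosen with the following property. Take any vertex of the Wilsonian action at the four-momentum cutoff $\Lambda$, at any loop order, and evaluate it on fixed smooth profiles in $y$. Then each of its Taylor coefficients in the four-momenta is bounded by $\Lambda^{4-\Delta}$ times a power of $\ln\Lambda$, uniformly in the bare cutoff.

For one real scalar with $\chi\to-\chi$ symmetry, an action made of finitely many relevant and marginal operators has the form
\begin{equation}
S=\int d^4x\left[\tfrac12Z(\partial_\mu\chi,\partial_\mu\chi)+\tfrac12M(\chi,\chi)+V(\chi)\right],
\label{action}
\end{equation}
where, with $f^{(i)}=\partial_y^if$,
\begin{gather}
Z(f,g)=\int dy\sum_{i,j\le s}a_{ij}f^{(i)}g^{(j)},\qquad
M(f,g)=\int \frac{dy}{z^2}\sum_{i,j\le t}m_{ij}f^{(i)}g^{(j)},\nonumber\\
V(f)=\int dy\;v(f,f^{(1)},\dots,f^{(h)}).
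\end{gather}
The matrices $a$ and $m$ are real and symmetric, and $v\neq0$ is a homogeneous quartic polynomial. The coefficients may be constants or smooth bounded functions of $y$. We use the natural boundary conditions of $Z$ and $M$.

If $v$ is of degree at most one in $f^{(h)}$, subtracting a total derivative lowers $h$. We therefore take the bulk interaction in the normal form
\begin{equation}
v_{hh}\equiv\frac{\partial^2v}{\partial (f^{(h)})^2}\not\equiv0 .
\label{normal}
\end{equation}
Quartic brane terms with at most $h$ derivatives on each field may be added to $V$.

We fix a length $\ell\le L$ and set $\ell=1$ unless it is displayed. Define
\begin{equation}
\|f\|_s^2=\sum_{j\le s}\int dy\,(f^{(j)})^2,\qquad
\|f\|_{t,z}^2=\sum_{j\le t}\int\frac{dy}{z^2}\,(f^{(j)})^2 .
\end{equation}
Our positivity assumptions are, for some $c_0>0$,
\begin{equation}
Z(f,f)\ge c_0\|f\|_s^2,\qquad M(f,f)\ge0,\qquad (Z+M)(f,f)\ge c_0\|f\|_{t,z}^2 .
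\label{pos}
\end{equation}
The action is of second order in time, and Eq.~(\ref{pos}) excludes ghosts and tachyons. Below, $c$ denotes positive constants that may change from line to line.

The main example is
\begin{align}
S=\int d^4x\,dy\,\Big\{&\frac1{2z^2}\left[(\partial_\mu\phi)^2+\ell^2(\partial_y\partial_\mu\phi)^2\right]\nonumber\\
&+\frac1{2z^4}\left[m^2\phi^2+(\partial_y\phi)^2+\ell^2(\partial_y^2\phi)^2\right]+\frac{\lambda}{4!\,z^4}\phi^4\Big\},
\label{model}
\end{align}
with $m^2\ge0$ and $\lambda>0$. It has $(s,t,h)=(1,2,0)$. Since $\partial_y^j\phi=z(\partial_y+k)^j\chi$, it satisfies Eq.~(\ref{pos}) with $c_0$ independent of $L$.

This model has an infinite discrete KK tower close to the usual one. The quotient $R_\ell=M(f,f)/Z(f,f)$ obeys $R_\ell\ge R_0/(1+\ell^2e^{2kL}R_0)$. On any finite span of the smooth $\ell=0$ modes it also obeys $R_\ell\le R_0+O(\ell^2)$. By the min-max principle, each squared KK mass differs from its Randall-Sundrum value by $O(\ell^2)$.

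\section{The operators in $\phi^4$ theory at one loop}
\label{sec:one}

The propagator is $C(p)=(p^2Z+M)^{-1}$. Choose a smooth non-increasing function $K$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $1\le\Lambda\le\Lambda_0$ put
\begin{equation}
C^{\Lambda,\Lambda_0}(p)=\left[K(|p|/\Lambda_0)-K(|p|/\Lambda)\right]C(p).
\end{equation}
The Wilsonian vertex $\cL_{r,n}$ is the sum of the connected amputated graphs with $r$ loops, $n$ legs and lines $C^{\Lambda,\Lambda_0}$. A counterterm is counted at the loop order where it is introduced. No cutoff is placed on the KK sums.

Take a smooth background $f(y)$ independent of $x$. Let $U_f$ be the second variation of $V$ at $f$, and let $V_1^\Lambda(f)$ be the one-loop quartic term of the Wilsonian action. One-particle reducible graphs vanish at zero momentum, so $V_1^\Lambda$ is a counterterm plus the second-order term of $\frac12{\rm tr}\ln(1+C^{\Lambda,\Lambda_0}U_f)$. The counterterm cancels between two scales. For $\Lambda_0\ge2\Lambda$,
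\begin{gather}
V_1^\Lambda(f)-V_1^1(f)=\frac14\int\frac{d^4p}{(2\pi)^4}
\left\{[1-K(|p|)]^2-[1-K(|p|/\Lambda)]^2\right\}T_f(p),\label{run}\\
T_f(p)={\rm tr}\,[C(p)U_f]^2 .\nonumber
\end{gather}
The curly bracket is non-negative, and it equals $1$ for $2\le|p|\le\Lambda$.

The trace $T_f$ is the squared Hilbert-Schmidt norm of the form $U_f$ in the inner product $A=p^2Z+M$, and it may be infinite. For any $A$-orthogonal family $e_I$, it follows that
\begin{equation}
T_f(p)\ge\sum_I\left[\frac{U_f(e_I,e_I)}{A(e_I,e_I)}\right]^2 .
\label{HS}
\end{equation}
By Eq.~(\ref{normal}) we can choose $f$ and an interior interval on which $|v_{hh}|\ge c$. Place in this interval $c/\epsilon$ bumps $e_I(y)=\theta((y-y_I)/\epsilon)$ with disjoint supports, where $\theta$ is a fixed smooth function of compact support. They are orthogonal because $A$ is local. For small $\epsilon$ the highest derivatives dominate:
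\begin{equation}
|U_f(e_I,e_I)|\ge c\,\epsilon^{1-2h},\qquad
A(e_I,e_I)\le c\,(p^2\epsilon^{1-2s}+\epsilon^{1-2t}).
\end{equation}
Then Eq.~(\ref{HS}) gives
\begin{equation}
T_f(p)\ge\frac{c\,\epsilon^{-4(h-s)-1}}{\left(p^2+\epsilon^{-2(t-s)}\right)^2}.
\end{equation}

Suppose that $h\ge s$. If $t\le s$, the limit $\epsilon\to0$ shows that $T_f$ is infinite. If $t>s$, we choose $\epsilon=|p|^{-1/(t-s)}$ and obtain $T_f(p)\ge c|p|^{\eta-4}$ at large $p$. Equation~(\ref{run}) then yields, at large $\Lambda$,
\begin{equation}
V_1^\Lambda(f)-V_1^1(f)\ge c\,\Lambda^\eta,\qquad \eta=\frac{4(h-s)+1}{t-s}>0 .
\label{power}
\end{equation}

This growth does not come from the regulator. For $t>s$ the KK spectrum is discrete. Let $m_I$ be the masses and $U_{IJ}$ the matrix elements of $U_f$ between normalized modes. The bubble graph $B$ with momentum transfer $p$ satisfies
\begin{align}
-p^2\frac{\partial B}{\partial p^2}
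&=\sum_{I,J}\frac{U_{IJ}^2}{16\pi^2}\int_0^1\frac{du\;u(1-u)p^2}{u(1-u)p^2+um_I^2+(1-u)m_J^2}\nonumber\\
&\ge\frac1{96\pi^2}\sum_{I,J}\frac{U_{IJ}^2\,p^4}{(p^2+m_I^2)(p^2+m_J^2)}
=\frac{p^4\,T_f(p)}{96\pi^2}.
\end{align}

Therefore the classification is unstable whenever $h\ge s$. The action considered in Ref.~\cite{Uekusa} has $s=0$ and $t=1$. Its operators $\phi^4$ and $(\partial_z\phi)^4$ give $\eta=1$ and $\eta=5$, as in flat space. The models of Ref.~\cite{HLV} have $s=h=0$ and $\eta=1/t$, so raising the order of $M$ alone never suffices.

\section{The operators in $\phi^4$ theory to all orders}
\label{sec:all}

We now assume $h<s$. The constants in the bounds on propagators and vertices depend on $c_0$, on $K$, on the orders involved and on bounds for the coefficients in the action. They do not depend on $L$, $\Lambda$ or $\Lambda_0$.

\subsubsection*{Propagator}

We estimate the propagator by the exponential conjugation of Combes and Thomas~\cite{CT}. Put $\|f\|_p^2=p^2\|f\|_s^2+\|f\|_{t,z}^2$. For $|p|\ge1$, Eq.~(\ref{pos}) gives
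\begin{equation}
A(f,f)\ge(p^2-\tfrac12)Z(f,f)+\tfrac12(Z+M)(f,f)\ge\tfrac12c_0\|f\|_p^2 .
\end{equation}
Choose a smooth $\rho(y)$ with bounded derivatives, $|\rho-y|\le1$ and $\partial_y\rho=0$ on the branes. Define $A^\beta(f,g)=A(e^{\beta\rho}f,e^{-\beta\rho}g)$. The exponentials cancel, and each $\partial_y$ is replaced by $\partial_y\pm\beta(\partial_y\rho)$. Hence, for $|\beta|\le1$,
\begin{equation}
|A^\beta(f,g)-A(f,g)|\le c|\beta|\,\|f\|_p\|g\|_p .
\end{equation}
There is thus an $\alpha>0$ such that $A^\beta(f,f)\ge\frac14c_0\|f\|_p^2$ for $|\beta|\le2\alpha$.

By the Lax-Milgram theorem, $A^\beta$ has an inverse $C^\beta=e^{\beta\rho}Ce^{-\beta\rho}$. Since $\|f\|_p^2\ge p^2\|f\|_s^2$, this inverse maps the dual of the Sobolev space $H^s$ into $H^s$ with norm at most $c/p^2$. The conjugate of $Z$ is bounded on $H^s$, and
\begin{equation}
(\partial/\partial p^2)^jC=(-1)^jj!\,C(ZC)^j .
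\end{equation}
Each momentum derivative therefore gains a factor $c/|p|$.

For $i<s$, the Sobolev inequality on a unit interval gives
\begin{equation}
|\partial_y^i(e^{\pm\beta\rho}f)(y)|\le c\,e^{\pm\beta\rho(y)}\|f\|_s .
\label{sob}
\end{equation}
We apply this to both ends of $C=e^{-\beta\rho}C^\beta e^{\beta\rho}$, with $\beta=2\alpha\,{\rm sgn}(y-y')$. For $i,j<s$ the kernel is continuous in $y$ and $y'$ and satisfies
\begin{equation}
|\partial_p^w\,\partial_y^i\partial_{y'}^jC(p;y,y')|\le c\,|p|^{-2-|w|}\,e^{-2\alpha|y-y'|},\qquad |p|\ge1 .
\label{prop}
\end{equation}
The whole KK tower is included in this bound, and yet it has the four-dimensional falloff, even at $y=y'$.

\subsubsection*{A norm for the vertices}

Write $\xi=(y,i)$ with $i<s$, and regard $\partial_y^i\chi(y)$ as the component $\xi$ of the field. At fixed four-momenta, a vertex with $n$ legs is a measure $F$ in $\xi_1,\dots,\xi_n$. Let $d=\max_{a,a'}|y_a-y_{a'}|$ and define
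\begin{equation}
\|F\|=\max_a\;\sup_{\cal I}\int_{y_a\in{\cal I}}e^{\alpha d}\,|F|(d\xi_1\cdots d\xi_n),
\label{norm}
\end{equation}
where $\cal I$ runs over the unit intervals. Because $h<s$, the interaction $V$ is such a measure. It is supported on $d=0$ and has finite norm.

Let $G$ be a kernel with $|G(\xi,\xi')|\le\gamma e^{-2\alpha|y-y'|}$. We write $\langle G,F\rangle$ for two legs of $F$ closed by $G$, and $F*G*F'$ for two vertices joined by $G$. Then
\begin{equation}
\|\langle G,F\rangle\|\le\gamma\|F\|,\qquad \|F*G*F'\|\le c\gamma\|F\|\,\|F'\| .
\label{glue}
\end{equation}
The first inequality holds because removing legs cannot increase $d$. For the second, note that $d\le d_F+|y-y'|+d_{F'}$. Suppose that the leg restricted to $\cal I$ belongs to $F$, and divide the range of $y'$ into unit intervals. Integrating $F'$ over one of them gives at most $\|F'\|$. The remaining factor $e^{-\alpha|y-y'|}$ is summable over these intervals, uniformly in $y$ and $L$. The integral over $F$ then gives $\|F\|$.

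\subsubsection*{Bounds from the flow equation}

The kernel $\dot C=\partial_\Lambda C^{\Lambda,\Lambda_0}$ is independent of $\Lambda_0$ and is supported on $\Lambda\le|p|\le2\Lambda$. By Eq.~(\ref{prop}), $\partial^w\dot C$ is a kernel of the above type with $\gamma=c\Lambda^{-3-|w|}$. Differentiating the lines of the graphs gives Polchinski's equation~\cite{Polchinski,Muller},
\begin{align}
\partial_\Lambda\cL_{r,n}(p)={}&\frac12\int\frac{d^4q}{(2\pi)^4}\big\langle\dot C(q),\cL_{r-1,n+2}(p,q,-q)\big\rangle\nonumber\\
&-\frac12\sum\cL_{r_1,n_1+1}*\dot C(Q)*\cL_{r_2,n_2+1}.
\label{flow}
\end{align}
The sum runs over $r_1+r_2=r$ and over the divisions of the legs into sets of sizes $n_1$ and $n_2$. The total momentum of the first set is $Q$. We have $\cL_{0,2}=0$, and the odd vertices vanish.

With $\Delta=n+|w|$, we shall prove that
\begin{equation}
\|\partial^w\cL_{r,n}(p)\|\le\Lambda^{4-\Delta}(1+\ln\Lambda)^r\,P(|p|/\Lambda).
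\label{bound}
\end{equation}
Here $|p|$ is the largest external momentum, and $P$ stands for a polynomial with non-negative coefficients depending on $r$, $n$ and $w$.

The boundary conditions are of two kinds.
\begin{itemize}
\item For $\Delta\ge5$ we prescribe the $O(4)$-invariant bare vertices at $\Lambda=\Lambda_0$. They may vanish, or they may be any irrelevant terms that obey Eq.~(\ref{bound}) there.
\item For $\Delta\le4$ we prescribe $\partial^w\cL_{r,n}(0)$ at $\Lambda=1$. It equals $V$ for $(r,n)=(0,4)$. For $r\ge1$ it may be zero, or any $O(4)$-invariant kernel of finite norm independent of $\Lambda_0$.
\end{itemize}
The second set of conditions determines the counterterms. They have the forms $\chi\chi$, $\partial_\mu\chi\partial_\mu\chi$ and $\chi\chi\chi\chi$, each with a kernel in $y$.

The induction ascends in $N=n+2r$ and, at fixed $N$, in $r$. The first term of Eq.~(\ref{flow}) has the same $N$ and a smaller $r$. In the second term $N_1+N_2=N+2$, and every nonzero factor has $N_i\ge3$, so both factors have a smaller $N$. The right-hand side is thus already constructed and bounded.

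We apply $\partial^w$ and use Eq.~(\ref{glue}). The powers of $\Lambda$ in the two terms are
\begin{align}
4-3+(2-n-|w|)&=3-\Delta,\nonumber\\
(3-n_1-|w_1|)+(3-n_2-|w_2|)-3-|w_3|&=3-\Delta ,
\label{count}
\end{align}
where $w_1+w_2+w_3=w$ by the Leibniz rule. Hence
\begin{equation}
\|\partial_\Lambda\partial^w\cL_{r,n}(p)\|\le\Lambda^{3-\Delta}(1+\ln\Lambda)^rP(|p|/\Lambda).
\label{rate}
\end{equation}

For $\Delta\ge5$ we integrate Eq.~(\ref{rate}) down from $\Lambda_0$. Both the integral and the boundary value are bounded by the right-hand side of Eq.~(\ref{bound}).

For $\Delta\le4$ we first set $p=0$. The second term of Eq.~(\ref{flow}) vanishes near this point, so Eq.~(\ref{rate}) holds with $r-1$ logarithms, and its left-hand side is zero if $r=0$. Integration up from $\Lambda=1$ adds at most one logarithm and gives Eq.~(\ref{bound}) at $p=0$. The formula
\begin{equation}
\partial^w\cL_{r,n}(p)=\partial^w\cL_{r,n}(0)+\int_0^1d\tau\;p\cdot(\partial\,\partial^w\cL_{r,n})(\tau p)
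\label{taylor}
\end{equation}
extends the bound to all momenta, in descending order of $\Delta$. This completes the induction.

\subsubsection*{Removal of the cutoff}

Consider two solutions with the same conditions at $\Lambda=1$. Their cutoffs $\Lambda_0\le\Lambda_0'$ and their irrelevant bare terms may differ. We claim that for $\Lambda\le\Lambda_0$ their difference $D_{r,n}$ obeys
\begin{equation}
\|\partial^wD_{r,n}(p)\|\le\frac{\Lambda}{\Lambda_0}\,\Lambda^{4-\Delta}\,P(\ln\Lambda_0)\,P(|p|/\Lambda).
\label{conv}
\end{equation}
Subtract the two flow equations. Every term contains one earlier $D$, and any other vertex in it obeys Eq.~(\ref{bound}). By the same induction, $\|\partial_\Lambda\partial^wD_{r,n}\|$ is at most $\Lambda^{4-\Delta}/\Lambda_0$ times the two polynomials.

For $\Delta\ge5$, Eq.~(\ref{bound}) bounds the value at $\Lambda_0$ by $\Lambda_0^{4-\Delta}\le\Lambda^{5-\Delta}/\Lambda_0$ times such polynomials. The integral down to $\Lambda$ has the same bound, with at most one more factor $\ln\Lambda_0$. For $\Delta\le4$, the value at $\Lambda=1$ and $p=0$ is zero. Integration upward and Eq.~(\ref{taylor}) give the claim.

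By Eq.~(\ref{conv}), every vertex converges as $\Lambda_0\to\infty$, and the limit does not depend on the irrelevant bare terms. Suppose also that $L$ is finite and the lightest KK mass is positive, as in Eq.~(\ref{model}) with $m^2>0$. The modes below $\Lambda=1$ then contribute finitely many graphs at each order, with the bounded lines $K(|p|)C(p)$ of compact momentum support. All the connected correlation functions therefore converge too.

Together with Section~\ref{sec:one}, this gives our main result.
\begin{quote}
\emph{For the action (\ref{action}) with Eqs.~(\ref{normal}) and (\ref{pos}), the classification of operators is stable if and only if $h<s$. In that case Eqs.~(\ref{bound}) and (\ref{conv}) hold at every loop order, uniformly in $L$.}
\end{quote}
The curvature $k$ does not enter the criterion. In the model (\ref{model}), each loop costs a factor of order $(\lambda/\ell)\ln(\Lambda\ell)$ in place of the usual $\lambda\Lambda$.

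\subsubsection*{Operators with many $\partial_y$}

The result answers the question of multiple derivatives in two ways. First, a given kinetic term admits only finitely many bulk quartic operators with constant coefficients. A basis modulo total derivatives consists of the monomials whose highest derivative occurs at least twice. Their number is
\begin{equation}
\sum_{h=0}^{s-1}\frac{(h+1)(h+2)}2=\frac{s(s+1)(s+2)}6 .
\end{equation}
There is none for $s=0$, and only $\phi^4$ for $s=1$. The operator $(\partial_z\phi)^4$ first becomes admissible at $s=2$.

Second, the operators generated by loops are controlled. Expand the fields in a vertex about $y_1$. The term with $j=\sum_aj_a$ additional derivatives has the coefficient $\int dF\prod_a(y_a-y_1)^{j_a}/j_a!$. Since $(\alpha d/n)^{j_a}/j_a!\le e^{\alpha d/n}$, its integral over any unit interval of $y_1$ is at most
\begin{equation}
(n/\alpha)^j\,\Lambda^{4-\Delta}(1+\ln\Lambda)^rP(|p|/\Lambda).
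\label{many}
\end{equation}
Each further $\partial_y$ thus comes with the length $n\ell/\alpha$. This length is independent of the loop order, of both cutoffs and of $L$.

The kernels cannot be replaced by finitely many local operators. Take $V=\lambda\int dy\,\chi^4/4!$ and any $s\ge1$. Applying the spectral theorem to $M$ in the inner product $Z$ shows that $p^2C(p;y,y')\to G(y,y')$ as $p\to\infty$, where $G=Z^{-1}$. By Eq.~(\ref{prop}) the convergence is dominated, and Eq.~(\ref{run}) gives
\begin{equation}
\lim_{\Lambda\to\infty}\Lambda\frac{\partial V_1^\Lambda(f)}{\partial\Lambda}
=\frac{\lambda^2}{128\pi^2}\int dy\,dy'\,f(y)^2\,G(y,y')^2\,f(y')^2 .
\label{beta}
\end{equation}
For the model (\ref{model}) far from the branes, $G=e^{-\kappa|y-y'|}/(2\kappa\ell^2)$ with $\kappa^2=k^2+\ell^{-2}$. In general $G$ is continuous and $G(y,y)>0$. The right-hand side of Eq.~(\ref{beta}) is therefore not additive for two profiles with nearby disjoint supports, whereas every finite sum of local operators is additive. Hence every stable model with this interaction needs a counterterm that is nonlocal in $y$.

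\section{The operators in gauge theory}

We next ask whether a charged field can have $s\ge1$. Consider a local polynomial action that is invariant under five-dimensional gauge transformations and has no term with $\Delta>4$. For a parameter $\omega(z)=\omega^a(z)T^a$ independent of $x$ and supported away from the branes,
\begin{equation}
\delta A_\mu=ig[\omega,A_\mu],\qquad \delta A_z=\partial_z\omega+ig[\omega,A_z],\qquad \delta\psi=ig\omega\psi .
\end{equation}
We collect the terms of the variation that are quadratic in the fields and have $\Delta=4$. They arise from the rotation of the kinetic terms, or from the shift of $A_z$ in cubic terms with $\Delta=5$. The latter are absent by assumption.

Each kinetic operator $Z=\sum_jZ_j(y)\partial_y^j$ must therefore commute with $\omega$. Acting with the commutator on constant vectors gives
\begin{equation}
\omega^a[Z_0,T^a]+\sum_{j\ge1}(\partial_y^j\omega^a)Z_jT^a=0 .
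\end{equation}
The derivatives of $\omega$ at a point are arbitrary, so $Z_jT^a=0$ for $j\ge1$. In a representation without singlets, the images of the $T^a$ span the whole space and $Z_j=0$. Thus every charged field has $s=0$, including a non-Abelian gauge field itself.

The consequence is seen in a $U(1)$ theory with a charged bulk fermion. A gauge field constant in $y$ couples to all the KK fermions with the same charge. Summing the standard one-loop vacuum polarization over the massive Dirac modes gives
\begin{equation}
-|p|\frac{\partial}{\partial|p|}\frac1{e^2(p)}
=\frac1{\pi^2}\sum_I\int_0^1\frac{du\;u^2(1-u)^2p^2}{m_I^2+u(1-u)p^2}
\ge\frac{2}{75\pi^2}\,\#\{I:m_I\le|p|\}.
\end{equation}
For a local mass operator of finite order $j\ge1$, the bumps of Section~\ref{sec:one} and the min-max principle give at least $c|p|^{1/j}$ such modes at large $p$.

This is the familiar power-law running~\cite{DDG}. The argument shows that no positive local quadratic action allowed by the classification removes it in this theory. It does not exclude cancellations between vector and matter loops in non-Abelian models. A different obstruction, due to longitudinal polarizations, was found by Serone for Lifshitz terms in the extra dimension~\cite{Serone}.

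\section{The operators in fermionic theory}

Neutral fermions are free of this restriction. In terms of $\psi$, the usual Randall-Sundrum action is
\begin{equation}
S_0[\psi]=\int d^4x\,dy\left\{\bar\psi\gamma_\mu\partial_\mu\psi+\frac1z\left[\bar\psi_L{\cal D}\psi_R+{\rm h.c.}\right]\right\},\qquad {\cal D}=\partial_y+\nu ,
\end{equation}
where $\nu$ is the bulk mass minus $k/2$. To a scalar action with $h<s$ we add
\begin{equation}
S_0[\psi]+\ell^2S_0[\partial_y\psi]+g_Y\int d^4x\,dy\,\chi\bar\psi\psi ,
\label{yukawa}
\end{equation}
with $\psi_L={\cal D}\psi_R=0$ on the branes. Every term has $\Delta\le4$. The chiral zero mode $\psi_R\propto e^{-\nu y}$ is unchanged.

The kinetic form is now the inner product $(f,g)_1$ of $H^1$. The left-handed profiles lie in the subspace of $H^1$ that vanishes on the branes. The mass operator $\cN$ is defined by
\begin{equation}
(f,\cN g)_1=\int\frac{dy}z\left[f\,{\cal D}g+(\partial_yf)\,\partial_y{\cal D}g\right]
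\end{equation}
on the dense set of $g\in H^2$ with ${\cal D}g=0$ on the branes. For smooth $f$, an integration by parts shows that the right-hand side is bounded in $\|g\|_1$. The adjoint $\cN^*$ is thus densely defined, and we may replace $\cN$ by its closure. In a chiral basis the Dirac operator satisfies
\begin{equation}
{\cal Q}=\begin{pmatrix}i\sigma\cdot p&\cN\\ \cN^*&i\bar\sigma\cdot p\end{pmatrix},\qquad
{\cal Q}^*{\cal Q}={\cal Q}{\cal Q}^*=\begin{pmatrix}p^2+\cN\cN^*&0\\0&p^2+\cN^*\cN\end{pmatrix},
\end{equation}
so that $\|{\cal Q}^{-1}\|\le1/|p|$.

We again replace $(f,g)$ by $(e^{\beta\rho}f,e^{-\beta\rho}g)$. This preserves the boundary conditions because $\partial_y\rho=0$ on the branes. The kinetic form changes by at most $c|\beta|\,\|f\|_1\|g\|_1$. In the change of the mass form, the only term with two derivatives on one field is $\beta z^{-1}(\partial_y\rho)f\,\partial_y^2g$. One integration by parts gives it the same bound, and this bound passes to the closure and the adjoint.

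Hence $\cal Q$ changes by an operator of norm at most $c|\beta|(|p|+1)$. For $|p|\ge1$ and small $\beta$, the Neumann series bounds the conjugated inverse by $2/|p|$. A momentum derivative inserts a bounded operator and one more inverse. Using Eq.~(\ref{sob}), and decreasing $\alpha$ if necessary, we find for the fermion propagator
\begin{equation}
|\partial_p^wS_F(p;y,y')|\le c\,|p|^{-1-|w|}e^{-2\alpha|y-y'|},\qquad |p|\ge1 .
\end{equation}

The induction of Section~\ref{sec:all} now applies with $n=n_B+n_F$ and with $\Delta$ from Eq.~(\ref{Delta}). Vertices odd in $\chi$ appear, but every nonzero vertex still has $n+2r\ge3$. The index $\Delta$ is an integer because $n_F$ is even. A differentiated fermion line gives $\Lambda^{-2}$, and its two ends carry total dimension $3$. The exponents in Eq.~(\ref{count}) become
\begin{equation}
4-2+(1-\Delta)=3-\Delta,\qquad 8-(\Delta+3)-2=3-\Delta ,
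\end{equation}
as before. Grassmann signs do not affect the norms. At $\Lambda=1$ we prescribe all the coefficients with $\Delta\le4$, now including the Yukawa vertex.

Therefore Eqs.~(\ref{bound}), (\ref{conv}) and (\ref{many}) hold for the Wilsonian vertices of this theory. The bulk Yukawa interaction in Eq.~(\ref{yukawa}) is marginal to all orders.

\section{Conclusion}

We have extended the tree-level classification of Ref.~\cite{Uekusa} to all loop orders. For a scalar field it survives exactly when $h<s$. The warp factor does not decide the question, and the minimal action runs with a power of the energy as in flat space. The marginal operator $(\partial_y\partial_\mu\phi)^2$ changes this behavior. It gives models with bulk quartic and Yukawa interactions in which the irrelevant operators decouple and the cutoff can be removed at every order. Their classical actions are local, free of ghosts and invariant under the four-dimensional Poincar\'e group. The same criterion selects finitely many quartic operators for each kinetic term, and Eq.~(\ref{many}) controls the rest of the derivative expansion.

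Several limitations remain. The proof is perturbative, and the positive sign in Eq.~(\ref{beta}) suggests a Landau pole as in four-dimensional $\phi^4$ theory. A model is specified by finitely many numbers once the renormalization conditions are fixed, but its counterterms and its possible renormalization conditions are functions of $y$. Equation~(\ref{beta}) shows that this is unavoidable for $\lambda\phi^4$. Five-dimensional Lorentz invariance is broken at the length $\ell$, the metric is not dynamical, and light scalar masses must be tuned as usual. Charged bulk fields cannot use the mechanism, so an all-order treatment of bulk gauge interactions will need a different idea.

\end{document}
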